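# A short proof of the Su–Xu classification of divergence-free Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Su and Xu determined the isomorphism classes of the divergence-free Lie algebras $\mathcal S(\ell_1,\ell_2,\ell_3;\rho,\Gamma)$ with $\ell_1+\ell_2+\ell_3\ge 3$ over any field of characteristic zero. We give a short, self-contained proof. A three-term identity shows that every proper subalgebra of finite codimension in the derived algebra vanishes at a point. Determinants then recover the underlying commutative algebra, and the parameters are read off from its units.

## 1. Introduction

### The theorem

Let $F$ be a field of characteristic $0$. Fix integers $\ell_1,\ell_2,\ell_3\ge0$ with $\ell=\ell_1+\ell_2+\ell_3>0$, and put $n=\ell_2+\ell_3$. Let $\Gamma$ be an additive subgroup of $F^n$ that spans $F^n$, and let $\rho\in\Gamma$. We number the coordinates of $\alpha\in F^n$ as $\alpha_{\ell_1+1},\dots,\alpha_\ell$, and set $\alpha_i=0$ for $i\le \ell_1$.

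The commutative algebra
$$A=\bigoplus_{\alpha\in\Gamma}F[t_1,\dots,t_{\ell_1+\ell_2}]\,x^\alpha,\qquad x^\alpha x^\beta=x^{\alpha+\beta},$$
has commuting derivations $\partial_1,\dots,\partial_\ell$ given by $\partial_i(t_j)=\delta_{ij}$ and $\partial_i(x^\alpha)=\alpha_ix^\alpha$. Let $D$ be their $F$-span and let $W=AD$. The divergence is the linear map $W\to A$ with $\operatorname{div}(f\partial)=\partial(f)$ for $f\in A$ and $\partial\in D$. Put
$$L=x^\rho\ker(\operatorname{div}),\qquad 
S=\operatorname{span}_F\{x^\rho(\partial_i(u)\partial_j-\partial_j(u)\partial_i): u\in A,\ 1\le i,j\le\ell\}.$$

Su and Xu define $\mathcal S(\ell_1,\ell_2,\ell_3;\rho,\Gamma)$ as $L$ and compute with $S$; see [SX, (1.26) and (2.5)]. The two can differ: if $\ell_1=\ell_2=0$, then $x^\rho\partial_1\in L\setminus S$. We treat both.

Let $G_{\ell_2,\ell_3}$ be the group of linear automorphisms of $F^n$ preserving the subspace
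$$V=F^{\ell_2}\times\{0\}.$$
This is the block triangular group of [SX, (1.18)–(1.19)]. Primes refer to a second set of data $(\ell_1',\ell_2',\ell_3';\rho',\Gamma')$.

**Theorem 1 (Su–Xu).** *Let $\ell\ge3$, with $\ell'$ arbitrary. The following are equivalent.*

* (a) $L\cong L'$.
* (b) $S\cong S'$.
* (c) *$(\ell_1,\ell_2,\ell_3)=(\ell_1',\ell_2',\ell_3')$, and there is $g\in G_{\ell_2,\ell_3}$ such that $g(\Gamma)=\Gamma'$ and, if $\ell_1=0$, also $g(\rho)=\rho'$.*

*Thus, for each triple with $\ell\geq 3$, the isomorphism classes correspond bijectively to the $G_{\ell_2,\ell_3}$-orbits of subgroups $\Gamma$ if $\ell_1>0$, and of pairs $(\rho,\Gamma)$ with $\rho\in\Gamma$ if $\ell_1=0$.*

### Previous work

Xu [X] introduced these algebras. The case $\ell_2=0$ was studied by Osborn [Os], Đoković and Zhao [DZ], and Zhao [Z]. Bavula [B] determined the automorphisms in the polynomial case $\ell_2=\ell_3=0$.

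The only proof of the full theorem that I know is the original one in [SX]. It computes the whole derivation algebra of $S$ by an analysis of leading terms. It then studies the locally finite and locally nilpotent derivations, and treats $\ell_1=0$, $\ell_1=1$ and $\ell_1\ge2$ separately. It also relies on the derivation and isomorphism theorems of [DZ] and on the structure theory of derivation-simple algebras in [SXZ].

Recovering a space from its Lie algebra of vector fields goes back to Shanks and Pursell [SP]. The use of subalgebras of finite codimension for this purpose is due to Amemiya [A] and Grabowski [G]. See Atkin and Grabowski [AG] for symplectic manifolds and Siebert [Si] for affine varieties. Skryabin proved a general algebraic version for Lie algebras of derivations that are modules over the function algebra; see [GP, Theorem 1]. That theorem does not apply here, because $S$ is not an $A$-module.

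### What is new

The contribution is a new proof of Theorem 1, following the strategy of Amemiya and Grabowski. Two short arguments replace the missing module structure.

1. Identity (6) produces an ideal of finite codimension in $A$ from a subalgebra of finite codimension in $S$.
2. The same identity shows that determinants of elements of $S$ span $A$. This recovers $A$ from $S$.

The proof needs no derivation algebra, locally finite elements, leading terms or simplicity theorem. The reconstruction of $A$ is the same for all values of the parameters. It also describes the isomorphisms themselves: every isomorphism $S\to S'$ comes from an algebra isomorphism $A\to A'$ (Proposition 6 and the remark after it). No result from the cited papers is used.

## 2. A three-term identity

**The ring $A$.** Finitely generated subgroups of $\Gamma$ are free. So any finite subset of $A$ lies in a Laurent polynomial ring over $F[t_1,\dots,t_{\ell_1+\ell_2}]$. Hence $A$ is a domain, and its units are the elements $ax^\alpha$ with $a\in F^\times$ and $\alpha\in\Gamma$.

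**Coordinates.** Choose a basis $\gamma^{(\ell_1+1)},\dots,\gamma^{(\ell)}$ of $F^n$ inside $\Gamma$. For $i\le\ell_1$ put $y_i=t_i$ and $e_i=\partial_i$. For $i>\ell_1$ put $y_i=x^{\gamma^{(i)}}$, and let these $e_i$ form the basis of $\sum_{j>\ell_1}F\partial_j$ dual to the $\gamma^{(i)}$. Then $e_1,\dots,e_\ell$ is a basis of $D$, and
$$e_i(y_j)=0\quad(i\ne j),\qquad e_i(y_i)\text{ is a unit}. \tag{1}$$
In particular, $W$ is a free $A$-module on any basis of $D$.

The space $S$ is spanned by the elements
$$H_{ij}(u)=x^\rho\big(e_i(u)e_j-e_j(u)e_i\big),\qquad u\in A.$$
They satisfy
$$H_{ij}(uv)=uH_{ij}(v)+vH_{ij}(u),\qquad H_{ki}(y_k)=c_ke_i\quad(k\ne i), \tag{2}$$
where $c_k=x^\rho e_k(y_k)$ is a unit. So for $\ell\ge2$ the space $S$ contains a unit multiple of each $e_i$, and $W=AS$.

**Divergence.** For $X=\sum f_i\partial_i\in W$ and $\alpha\in F^n$, put $\langle X,\alpha\rangle=\sum f_i\alpha_i\in A$. Then $X(x^\alpha)=\langle X,\alpha\rangle x^\alpha$ for $\alpha\in\Gamma$. Define
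$$\operatorname{Div}X=x^\rho\operatorname{div}(x^{-\rho}X)=\operatorname{div}X-\langle X,\rho\rangle,$$
so that $L=\ker(\operatorname{Div})$. Expanding on elements $f\partial$ with $\partial\in D$ gives the usual rules
$$\operatorname{Div}(fX)=f\operatorname{Div}X+X(f),\qquad \operatorname{Div}[X,Y]=X(\operatorname{Div}Y)-Y(\operatorname{Div}X). \tag{3}$$

We also use the classical divergence of bivectors,
$$\Delta(X\wedge Y)=[X,Y]+(\operatorname{Div}X)Y-(\operatorname{Div}Y)X .$$
The right side is skew-symmetric. By (3), it takes the same value on $(fX,Y)$ as on $(X,fY)$. So it defines an $F$-linear map $\Delta:\Lambda^2_AW\to W$.

We have $\Delta(fe_i\wedge e_j)=\operatorname{Div}(fe_i)e_j-\operatorname{Div}(fe_j)e_i$, which equals $H_{ij}(u)$ for $f=x^\rho u$. Therefore
$$S=\Delta(\Lambda_A^2W),\qquad \Delta(X\wedge Y)=[X,Y]\quad(X,Y\in L). \tag{4}$$
Since the $e_i$ commute, $S\subseteq L$. Thus $[L,L]\subseteq S\subseteq L$, and both $S$ and $L$ are Lie algebras. The Jacobi identity and (3) give
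$$[X,\Delta(Y\wedge Z)]=\Delta([X,Y]\wedge Z)+\Delta(Y\wedge[X,Z])\qquad(X\in L;\ Y,Z\in W). \tag{5}$$

The next lemma is the key step, and it is the reason for the hypothesis $\ell\ge3$. It uses the familiar device of isolating the symbol of a differential operator by repeated commutators with a function.

**Lemma 2.** *Let $i,j,k$ be distinct, $y=y_k$ and $c=c_k$. For all $u,v\in A$,*
$$H_{ki}(y^2u)\wedge H_{kj}(v)-2H_{ki}(yu)\wedge H_{kj}(yv)+H_{ki}(u)\wedge H_{kj}(y^2v)=-2c^2uv\;e_i\wedge e_j. \tag{6}$$

*Proof.* Put $Y=H_{ki}(u)$ and $Z=H_{kj}(v)$. By (2), the left side is
$$(y^2Y+2ycu\,e_i)\wedge Z-2(yY+cu\,e_i)\wedge(yZ+cv\,e_j)+Y\wedge(y^2Z+2ycv\,e_j).$$
The terms in $Y\wedge Z$, $e_i\wedge Z$ and $Y\wedge e_j$ cancel. ∎

Write $\det(X_1,\dots,X_\ell)\in A$ for the determinant of $X_1,\dots,X_\ell\in W$ in the basis $e_1,\dots,e_\ell$.

**Corollary 3.** *Let $\ell\ge3$. Then $S=[L,L]$, and the determinants $\det(X_1,\dots,X_\ell)$ with all $X_i\in S$ span $A$ over $F$.*

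*Proof.* By (6), the elements $X\wedge Y$ with $X,Y\in S$ span $\Lambda_A^2W$ over $F$. Applying $\Delta$ gives $S=[S,S]$, so $S=[L,L]$. For the second claim, wedge these elements with unit multiples of $e_3,\dots,e_\ell$ that lie in $S$. ∎

The first claim is the algebraic analogue of a theorem of Lichnerowicz [L].

## 3. Subalgebras of finite codimension

In this section $F$ is algebraically closed. A *point* is an $F$-algebra homomorphism $p:A\to F$, and we write $f(p)$ for $p(f)$. For $X=\sum f_ie_i$, put $X(p)=(f_1(p),\dots,f_\ell(p))\in F^\ell$. The elements of $W$ vanishing at $p$ form a subalgebra. Put
$$S_p=\{X\in S: X(p)=0\}.$$
We need three elementary facts.

**(P1)** *A nonzero $f\in A$ is nonzero at some point.* Indeed, $f$ involves only a finitely generated subgroup $\Gamma_0\subseteq\Gamma$. As a nonzero Laurent polynomial, it is nonzero for some values of the $t_i$ and some character $\Gamma_0\to F^\times$. This character extends to $\Gamma$ because $F^\times$ is divisible.

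**(P2)** *If $\ell\ge2$, evaluation at $p$ identifies $S/S_p$ with $F^\ell$.* This holds because $S$ contains a unit multiple of each $e_i$.

**(P3)** *If $\ell\ge2$ and $p\ne q$, then $S_p\ne S_q$.* Choose $f$ with $f(p)=0$ and $f(q)=1$. By (2), the element $H_{12}\big(f^2(y_1-y_1(q))\big)$ vanishes at $p$ but not at $q$.

**Proposition 4.** *Let $\ell\ge3$. Every proper subalgebra $M\subset S$ of finite codimension lies in some $S_p$.*

*Proof.* Consider
$$I=\{f\in A:\ \Delta(f\,\Lambda_A^2W)\subseteq M\}.$$
This is an ideal of $A$. It is proper by (4), since $M\neq S$.

*The ideal $I$ has finite codimension.* The space $N=\{X\in S:[X,S]\subseteq M\}$ contains the kernel of the adjoint action $M\to\operatorname{End}_F(S/M)$. So $N$ has finite codimension in $S$. Hence the finitely many conditions
$$H_{ki}(y_k^s\,u)\in N\qquad(k\ne i;\ s=0,1,2)$$
define a subspace of finite codimension in $A$. Let $u$ lie in this subspace. Applying $\Delta$ to (6) and using (4) gives $\Delta(c_k^2uv\,e_i\wedge e_j)\in M$ for all $v\in A$ and all distinct $i,j,k$. Since $c_k$ is a unit and $\ell\ge3$, we get $u\in I$.

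*The ideal $I$ is stable under $M$.* For $X\in M$, $f\in I$ and $Y,Z\in W$, formula (5) gives
$$\Delta(X(f)\,Y\wedge Z)=[X,\Delta(fY\wedge Z)]-\Delta(f[X,Y]\wedge Z)-\Delta(fY\wedge[X,Z])\in M .$$
So $X(f)\in I$.

*The subalgebra $M$ vanishes at a point.* Since $A/I$ is nonzero and finite-dimensional, $I$ vanishes at some point $p$. Fix $i$ and put $z=y_i-y_i(p)$. By finite codimension, $I$ contains a nonzero polynomial in $z$, say $z^mh(z)$ with $h(0)\ne0$. Here $m\ge1$, because $I$ vanishes at $p$.

Let $X\in M$. Then $X^m(z^mh(z))\in I$. Evaluating at $p$ gives
$$m!\,h(0)\,\big(X(z)(p)\big)^m=0 .$$
Thus $X(y_i)(p)=0$ for every $i$, and $X(p)=0$ by (1). ∎

**Corollary 5.** *Let $\ell\ge3$.*

1. *The map $p\mapsto S_p$ is a bijection from the points to the subalgebras of codimension $\ell$ in $S$.*
2. *If $S$ embeds in $W'$ as a Lie algebra, then $\ell'\ge\ell$.*

*Proof.* Part 1 follows from Proposition 4, (P2) and (P3). For part 2, use (P1) to choose a point of $A'$ at which some element of the image of $S$ is nonzero. The elements of $S$ whose images vanish there form a proper subalgebra of codimension at most $\ell'$. By Proposition 4 and (P2), this codimension is at least $\ell$. ∎

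## 4. Recovering the commutative algebra

For an algebra isomorphism $\phi$ and a derivation $X$, write $X^\phi=\phi X\phi^{-1}$.

**Proposition 6.** *Let $F$ be algebraically closed, let $\ell\ge3$, and let $\sigma:S\to S'$ be a Lie algebra isomorphism. Then $\ell=\ell'$, and there is an algebra isomorphism $\phi:A\to A'$ with $\sigma X=X^\phi$ for all $X\in S$.*

*Proof.* Apply Corollary 5(2) to $\sigma$ and then to $\sigma^{-1}$. This gives $\ell=\ell'$. By Corollary 5(1), we may identify the points of $A$ and of $A'$ with a single set $P$ in such a way that $\sigma(S_p)=S'_p$. By (P1), both $A$ and $A'$ are then algebras of functions on $P$. By (P2), there are matrices $T_p\in GL_\ell(F)$ such that
$$(\sigma X)(p)=T_p\,X(p)\qquad(X\in S,\ p\in P). \tag{7}$$

Define the function $\tau$ on $P$ by $\tau(p)=\det T_p$. Then
$$\det(\sigma X_1,\dots,\sigma X_\ell)=\tau\det(X_1,\dots,X_\ell)\qquad(X_i\in S),$$
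so Corollary 3 gives $A'=\tau A$. Hence $AA'\subseteq A'$, and so $A\subseteq A'$ because $1\in A'$. By symmetry, $A=A'$ as algebras of functions on $P$. Let $\phi$ be this identification.

It remains to prove that $(\sigma X)(f)=X(f)$ for $X\in S$ and $f\in A$. We may assume that $Y=H_{12}(f)$ is nonzero. Otherwise, apply the result to $f+y_1$ and to $y_1$, and subtract.

Both $Y$ and $fY=H_{12}(f^2/2)$ lie in $S$, so (7) gives $\sigma(fY)=f\,\sigma Y$. Evaluate the identity $X(f)Y=[X,fY]-f[X,Y]$ at each point $p$ and apply $T_p$. By (7), we obtain
$$X(f)\,\sigma Y=[\sigma X,f\,\sigma Y]-f[\sigma X,\sigma Y]=(\sigma X)(f)\,\sigma Y .$$
Since $\sigma Y\neq0$ and $W'$ is free over the domain $A'$, it follows that $X(f)=(\sigma X)(f)$. ∎

*Remark (not needed below).* Proposition 6 holds over any field $F$ of characteristic $0$. Construct $\phi$ over the algebraic closure $\bar F$. If $f\in A$ and $Y=H_{12}(f)\ne0$, then $\phi(f)\,\sigma Y=\sigma(fY)\in W'$. Expanding $\phi(f)$ in an $F$-basis of $\bar F$ that contains $1$ shows that $\phi(f)\in A'$. Such $f$ span $A$, so $\phi(A)\subseteq A'$. Equality follows by symmetry.

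## 5. Proof of Theorem 1

We use the following observation in both directions. If $\phi:A\to A'$ is an algebra isomorphism with $D^\phi=D'$, then
$$\operatorname{div}(X^\phi)=\phi(\operatorname{div}X)\qquad(X\in W). \tag{8}$$
Indeed, for $X=f\partial$ with $\partial\in D$, both sides equal $\phi(\partial(f))$.

### Each of (a) and (b) implies (c)

We may assume that $F$ is algebraically closed. The constructions of $L$ and $S$ commute with extension of scalars. Moreover, a map $g$ as in (c) over $\bar F$ is defined over $F$, because it sends a basis of $F^n$ contained in $\Gamma$ into $\Gamma'\subseteq F^n$.

Under either hypothesis $S$ embeds in $W'$, so $\ell'\ge3$ by Corollary 5. By Corollary 3, an isomorphism $L\to L'$ then restricts to an isomorphism $S\to S'$. So in both cases Proposition 6 gives $\ell=\ell'$ and an algebra isomorphism $\phi:A\to A'$ with $S^\phi=S'$. Since $W=AS$ and $W'=A'S'$, we also have $W^\phi=W'$.

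**The group $\Gamma$.** Since $\phi$ preserves units, there is a group isomorphism $g:\Gamma\to\Gamma'$ with $\phi(x^\alpha)\in F^\times x^{g(\alpha)}$. Applying $\phi$ to $X(x^\alpha)=\langle X,\alpha\rangle x^\alpha$ gives
$$\phi\big(\langle X,\alpha\rangle\big)=\langle X^\phi,g(\alpha)\rangle\qquad(X\in W,\ \alpha\in\Gamma). \tag{9}$$
A vector of $F^n$ is zero exactly when it pairs to zero with all of $W$, and likewise for $W'$. So (9) shows that elements of $\Gamma$ satisfy the same $F$-linear relations as their images under $g$. Thus $g$ extends to a linear isomorphism $F^n\to F^{n'}$, and (9) holds for all $\alpha\in F^n$. In particular, $n=n'$ and $\ell_1=\ell_1'$.

**The subspace $V$.** For $\alpha\in F^n$ we claim that
$$\alpha\in V\iff\text{there is }f\in A\text{ with }X(f)=\langle X,\alpha\rangle\text{ for all }X\in W .$$
If $\alpha\in V$, take $f$ to be
$$t(\alpha):=\sum_{\ell_1<i\le\ell_1+\ell_2}\alpha_it_i.$$
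Conversely, suppose that $\partial_i(f)=\alpha_i$ for all $i$. For $i>\ell_1+\ell_2$, the coefficient of $x^0$ in $\partial_i(f)$ is zero. So $\alpha_i=0$ for these $i$, which proves the claim.

The claim and (9) give $g(V)=V'$. Hence $\ell_2=\ell_2'$, $\ell_3=\ell_3'$ and $g\in G_{\ell_2,\ell_3}$.

**The element $\rho$.** Suppose that $\ell_1=0$. Then $D=\{X\in W:\langle X,F^n\rangle\subseteq F\}$, so $D^\phi=D'$ by (9). For $X\in S$ we have $X\in L$ and $X^\phi\in L'$. Therefore (8) and (9) give
$$\langle X^\phi,\rho'\rangle=\operatorname{div}(X^\phi)=\phi(\operatorname{div}X)=\phi\big(\langle X,\rho\rangle\big)=\langle X^\phi,g(\rho)\rangle .$$
Since $W'=A'S'$, we conclude that $\rho'=g(\rho)$.

### (c) implies (a) and (b)

Now $F$ is again any field of characteristic $0$. By Corollary 3, it suffices to prove (a). Define an algebra isomorphism $\phi:A\to A'$ by
$$t_i\mapsto t_i\quad(i\le\ell_1),\qquad t(v)\mapsto t(g(v))\quad(v\in V),\qquad x^\alpha\mapsto x^{g(\alpha)}\quad(\alpha\in\Gamma).$$
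For $\partial\in D$, let $\partial'\in D'$ be determined by $\partial'(t_i)=\partial(t_i)$ for $i\le\ell_1$ and $\langle\partial',g(\alpha)\rangle=\langle\partial,\alpha\rangle$ for $\alpha\in F^n$. Then $\partial'\phi=\phi\partial$ on the displayed generators, so $D^\phi=D'$. By (8), conjugation by $\phi$ maps $L$ onto $x^{g(\rho)}\ker(\operatorname{div})\subseteq W'$. If $\ell_1=0$, this is $L'$.

If $\ell_1>0$, it remains to show that the isomorphism class of $L$ does not depend on $\rho$. We use the change of variable from [SX]. Let $\psi$ be the automorphism of $A$ that sends $t_1$ to $x^\rho t_1$ and fixes the other $t_j$ and all $x^\alpha$. Checking on generators gives
$$\partial_1^\psi=x^{-\rho}\partial_1,\qquad \partial_i^\psi=\partial_i-\rho_it_1\partial_1\quad(i>1).$$
Thus $W^\psi=W$, and $\operatorname{div}(\partial_i^\psi)=-\rho_i=\operatorname{Div}\partial_i$ for every $i$ (recall that $\rho_1=0$). Both $\operatorname{div}$ and $\operatorname{Div}$ obey the first rule in (3). Hence
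$$\operatorname{div}(X^\psi)=\psi(\operatorname{Div}X)\qquad(X\in W).$$
So $L^\psi=\ker(\operatorname{div})$, which does not depend on $\rho$. This completes the proof of Theorem 1. ∎
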